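\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{axiom}{Axiom}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mnl}{\mathrm{MNL}}
\newcommand{\rcl}{\mathrm{RCL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{\Large Approximate Separability and Random Coefficients Logit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monotonicity, continuity, and independence of irrelevant decisions (IID) are known to characterize random coefficients logit. We show that a rule violating these axioms by at most $\delta$, $\kappa$, and $\eps$ in total variation lies within $2\eps+\delta+\kappa$ of a single random coefficients logit rule on all menus. This bound is the best possible. We also prove a version for finite domains, with the optimal rate of convergence. Finally, we drop continuity: the measurable rules satisfying monotonicity and IID are exactly the mixtures of lexicographic logit rules.
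\end{abstract}

\section{Introduction}

An analyst wants to predict how people choose among actions, each of which carries a vector of outcomes such as money, time, and fuel. She would like to assume that the prediction for one decision is unchanged when an unrelated decision is added to her model. \citet*{sstw}, henceforth SSTW, call this \emph{independence of irrelevant decisions} (IID). Their main theorem states that IID, monotonicity, and continuity force choices to follow a random coefficients logit rule.

Suppose, however, that she trusts these assumptions only up to a point. Unrelated decisions might, for example, move a prediction by one percentage point. Is she still justified in using random coefficients logit? The exact theorem gives no answer, since its proof rests on exact identities in infinite products of menus. In their concluding section, SSTW conjecture that approximate axioms yield an approximate representation. They also ask whether a characterization is possible on a smaller domain of menus.

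Our main result proves the conjecture, with the optimal bound. If monotonicity, continuity, and IID fail by at most $\delta$, $\kappa$, and $\eps$ in total variation, then one random coefficients logit rule predicts choices from every menu with error at most
\[
2\eps+\delta+\kappa
\]
(Theorem~\ref{thm:main}). The bound does not depend on the size of the menu, the magnitude of the outcomes, or their dimension, and it is attained whenever it is at most one. The theorem of SSTW is the case $\eps=\delta=\kappa=0$. Our proof does not use it.

Our second result addresses the question about domains. Given finitely many menus with rational outcomes, it suffices to impose monotonicity and IID on one further menu, the product of $k$ copies of each. The cost is an additional error of order $1/k$, and this order is optimal (Theorem~\ref{thm:finite}).

Our third result removes continuity altogether. A measurable rule satisfies monotonicity and IID if and only if it is a mixture of rules that maximize several linear criteria in turn and then break ties by logit (Theorem~\ref{thm:lex}).

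\subsection{Related Literature}

The model and the exact axioms are due to SSTW. So is the observation, which we use throughout, that monotonicity equates the probabilities of compound actions with equal total outcome. An earlier version of their paper \citep{st} shows that multinomial logit is robust to an approximate form of \emph{decomposability}, the stronger axiom that choices in unrelated decisions are statistically independent. That result concerns a single logit rule and does not cover the correlated choices allowed by IID. Stability questions of this kind go back to \citet{hyers}.

Our main tool is a finite De Finetti theorem. The rate $1/k$ for exchangeable sequences is due to \citet{df80}. \citet{df88} treat one-parameter exponential families under regularity conditions, and \citet{ressel} treats infinite sequences whose law depends on a sum. We need an estimate that holds in any dimension, remains valid when coefficients are arbitrarily large, and controls their signs. The idea of conditioning on part of the sample is borrowed from \citet{montanari} and \citet*{brs}; see also \citet*{bgk}. Lemma~\ref{lem:box} is a variant of a theorem of \citet{rockafellar} on elementary vectors.

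Lexicographic representations in the absence of continuity originate with \citet{hausner}. Maximization followed by Luce tie-breaking appears in \citet{canon}, and random linear utility with tie-breaking in \citet{gp}. For one-dimensional integer outcomes, SSTW (Proposition~4) obtain a logit mixture with coefficients in $[0,\infty]$ without using continuity. Theorem~\ref{thm:lex} covers real outcomes in every dimension.

\section{Model}\label{sec:model}

Action labels belong to a non-empty countable set that is closed under forming ordered pairs. A \emph{menu} $M=(A,o)$ is a non-empty finite set $A$ of actions together with a map $o\colon A\to\R^n$. We write $|M|=|A|$ and call $M$ \emph{rational} if $o(A)\subset\Q^n$. Outcomes are ordered componentwise, $e_1,\dots,e_n$ is the standard basis, and $\one=e_1+\dots+e_n$. We denote by $B_x$ the menu in which two fixed actions $b_0$ and $b_1$ have outcomes $0$ and $x$.

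A \emph{rule} $\Phi$ gives a distribution $\Phi(M)$ on the actions of each menu $M$. The \emph{multinomial logit} and \emph{random coefficients logit} rules are
\[
\mnl^\beta(a\mid M)=\frac{e^{\beta\cdot o(a)}}{\sum_{b\in A}e^{\beta\cdot o(b)}},
\qquad
\rcl^\mu=\int\mnl^\beta\dd\mu(\beta).
\]
Here $\mu$ always denotes a probability measure on $\R^n_{\ge0}$. We compare distributions in total variation and rules uniformly:
\[
\|p-q\|=\max_{E\subseteq A}|p(E)-q(E)|=\tfrac12\|p-q\|_1,
\qquad
\dist(\Phi,\Psi)=\sup_M\|\Phi(M)-\Psi(M)\|.
\]

A distribution $Q$ on a menu is \emph{monotone} if $o(a)\ge o(a')$ implies $Q(a)\ge Q(a')$.

\begin{axiom}[$\delta$-monotonicity]
For every menu $M$, some monotone distribution $Q$ on $M$ satisfies $\|\Phi(M)-Q\|\le\delta$.
\end{axiom}

This holds, for instance, if $o(a)\ge o(a')$ implies $\Phi(a\mid M)\ge(1-\delta)\Phi(a'\mid M)$. Indeed, taking $Q(a)$ proportional to $\max\{\Phi(a'\mid M):o(a')\le o(a)\}$ gives $Q\ge(1-\delta)\Phi(M)$.

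\begin{axiom}[$\kappa$-continuity]
If $o_j\to o$, then $\limsup_j\|\Phi(A,o_j)-\Phi(A,o)\|\le\kappa$.
\end{axiom}

The \emph{product} $(A_1,o_1)\otimes(A_2,o_2)$ has action set $A_1\times A_2$ and outcomes $o_1(a_1)+o_2(a_2)$. Longer products, including the power $M^{\otimes k}$, are bracketed from the left. A menu $M$ is a \emph{factor} of $P$ if $P$ is obtained from $M$ by repeatedly forming products with other menus, on either side. A distribution $Q$ on $P$ has a marginal on each occurrence of $M$, which we denote by $Q_M$.

\begin{axiom}[$\eps$-IID]\label{ax:iid}
Whenever $M$ is a factor of $P$, $\|\Phi(P)_M-\Phi(M)\|\le\eps$.
\end{axiom}

In words, adding unrelated decisions moves a prediction by at most $\eps$. When the errors are zero we omit the prefixes, and the three axioms are those of SSTW.\footnote{SSTW display IID for the first component of a product. We read it as applying to both, as their proof does. The one-sided condition is not enough when labels may matter: it holds for logit with any label-dependent coefficient such that $\beta(A_1\times A_2)=\beta(A_1)$.} A rule is \emph{decomposable} if $\Phi(M_1\otimes M_2)$ is always the product measure $\Phi(M_1)\times\Phi(M_2)$. Each $\mnl^\beta$ is decomposable, and so each $\rcl^\mu$ satisfies all three exact axioms.

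\section{Approximate IID and Random Coefficients Logit}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\Phi$ satisfy $\delta$-monotonicity, $\kappa$-continuity, and $\eps$-IID. Then there is a probability measure $\mu$ on $\R^n_{\ge0}$ such that
\[
\dist(\Phi,\rcl^\mu)\le 2\eps+\delta+\kappa .
\]
The bound is optimal. For every $n$ and all $\eps,\delta,\kappa\ge0$ with $2\eps+\delta+\kappa\le1$, some rule satisfies the three axioms and has distance at least $2\eps+\delta+\kappa$ from every $\rcl^\mu$.
\end{theorem}

The proof is in \S\ref{sec:proof}. The error $\eps$ is paid once to pass from a menu to a very large product, where monotonicity forces logit behavior. It is paid again because some of the coefficients found there may diverge as the product grows.

A converse follows from the triangle inequality: a rule within $\eta$ of some $\rcl^\mu$ satisfies $\eta$-monotonicity, $2\eta$-continuity, and $2\eta$-IID. Thus the largest violation of the axioms measures the distance from the model, up to absolute constants.

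The coefficient distribution is also approximately identified, because
\[
\dist(\rcl^\mu,\rcl^{\mu'})=\sup_{S}|\mu(S)-\mu'(S)|,
\]
where $S$ ranges over Borel sets. The inequality $\le$ is immediate. For the reverse, take the product of $k$ copies of each $B_{e_i}$. As $k\to\infty$, the $n$ frequencies with which $b_1$ is chosen converge in law to $(1/(1+e^{-\beta_i}))_i$. This vector determines $\beta$, and total variation is lower semicontinuous under convergence in law.

One may prefer to impose Axiom~\ref{ax:iid} only for the two immediate factors of $M_1\otimes M_2$. This makes no difference for rules that are invariant under relabeling actions, since any factor can then be moved to the outside. The rule attaining the bound in Theorem~\ref{thm:main} is of this kind. For label-dependent rules, only the constants change.

\begin{corollary}\label{cor:two}
If Axiom~\ref{ax:iid} is imposed only for immediate factors, the first assertion of Theorem~\ref{thm:main} holds with the bound $3\eps+3\delta+\kappa$.
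\end{corollary}

The proof is in Appendix~\ref{app:two}.

\section{Finite Domains}\label{sec:finite}

Fix rational menus $M_1,\dots,M_r$ and let $P_k=(M_1\otimes\dots\otimes M_r)^{\otimes k}$. The next theorem uses the values of $\Phi$ on these $r+1$ menus only.

\begin{theorem}\label{thm:finite}
There is a constant $C$, depending only on $M_1,\dots,M_r$, with the following property. Suppose that $\Phi(P_k)$ is within $\delta$ of a monotone distribution, and that $\|\Phi(P_k)_{M_i}-\Phi(M_i)\|\le\eps$ for all $i$. Then some $\mu$ satisfies
\[
\|\Phi(M_i)-\rcl^\mu(M_i)\|\le\eps+\delta+\frac Ck\qquad\text{for all }i.
\]
In general $C/k$ cannot be replaced by $o(1/k)$, even when $\eps=\delta=0$.
\end{theorem}

The upper bound is proved in \S\ref{sec:definetti} and the lower bound in Appendix~\ref{app:lower}. Letting $k\to\infty$ gives an exact characterization on any collection of rational menus that is closed under products, such as the one generated by a single menu. A rule on such a domain satisfies monotonicity and IID if and only if it is a pointwise limit of rules $\rcl^\mu$.

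\section{Discontinuous Rules and Lexicographic Logit}\label{sec:lex}

Let $\theta=(v_1,\dots,v_n,\beta)$ be a list of vectors in $\R^n$, some of which may be zero. The \emph{lexicographic logit} rule $\mathrm{LL}^\theta$ keeps the actions that maximize $v_1\cdot o(a)$, then keeps those among them that maximize $v_2\cdot o(a)$, and so on. It chooses among the survivors according to $\mnl^\beta$. We call $\theta$ \emph{monotone} if, for each coordinate $i$, the first non-zero term of $v_{1,i},\dots,v_{n,i},\beta_i$, if there is one, is positive.

A rule is \emph{measurable} if $o\mapsto\Phi(A,o)$ is Borel for every $A$.

\begin{theorem}\label{thm:lex}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\Phi$ is measurable and satisfies monotonicity and IID.
\item[(ii)] $\Phi=\int\mathrm{LL}^\theta\dd\pi(\theta)$ for a Borel probability measure $\pi$ on the monotone $\theta$.
\item[(iii)] $\Phi$ is the pointwise limit of a sequence of rules $\rcl^{\mu_j}$.
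\end{enumerate}
When $n=1$, measurability can be omitted from (i).
\end{theorem}

This class contains the linear pure characteristic models with non-negative coefficients, which SSTW (\S3.1) note are excluded by their continuity axiom. The proof, in Appendix~\ref{app:lex}, also shows that their theorem needs continuity along just one sequence of binary menus. No measurability is required for this.

\begin{corollary}\label{cor:ray}
A rule satisfying monotonicity and IID equals some $\rcl^\mu$ if and only if $\Phi(b_1\mid B_{\one/j})\to\frac12$ as $j\to\infty$.
\end{corollary}

For $n\ge2$, neither measurability in Theorem~\ref{thm:lex} nor rationality in Theorem~\ref{thm:finite} can be dropped. Using a Hamel basis, take an additive $f\colon\R\to\R$ with $f(1)=10$ and $f(\sqrt2)=0$. Keep the actions that maximize $\one\cdot o(a)$, and choose among them with weights $\exp f(e_1\cdot o(a))$. This rule is monotone and decomposable. From the menu with outcomes $0,x,\sqrt2x$, where $x=e_1-e_2$, it picks $x$ with probability above $0.99$. Every $\mnl^\beta$, and hence every limit of mixtures, picks $x$ with probability at most $\frac12$.

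\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first show that a monotone distribution on a high power of a rational menu has nearly a random coefficients logit marginal. We then pass from finitely many menus to all menus. Last, we construct the rule that attains the bound.

\subsection{A Finite De Finetti Theorem for Monotone Distributions}\label{sec:definetti}

A monotone distribution $Q$ on $M^{\otimes k}$ is exchangeable, so $Q_M$ is the same for all $k$ copies of $M$.

\begin{proposition}\label{prop:definetti}
For every rational menu $M$ there is a constant $C$ such that the following holds. For every $k$ and every monotone distribution $Q$ on $M^{\otimes k}$, some finitely supported $\mu$ satisfies $\|Q_M-\rcl^\mu(M)\|\le C/k$.
\end{proposition}

Let $M=(A,o)$ and $m=|A|$, and consider the cone
\[
K=\Big\{z\in\R^A:\ \sum_a z_a=0,\ \ \sum_a z_a\,o(a)\ge0\Big\}.
\]
Its intersection with each closed orthant is a rational polyhedral cone, and so is generated by finitely many non-zero integer vectors. Let $Z$ be the finite set of all these generators. Write $z=z^+-z^-$ for the decomposition into positive and negative parts. Fix an integer $d\ge2$ that is at least $\sum_az_a^+=\sum_az_a^-$ for every $z\in Z$. For $\alpha\in\Z_{\ge0}^A$ we write
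\[
y^\alpha=\prod_a y_a^{\alpha_a},\qquad (y)_\alpha=\prod_a y_a(y_a-1)\cdots(y_a-\alpha_a+1),
\]
with $0^0=1$.

The first lemma gives a condition for a box to contain a vector of logit weights.

\begin{lemma}\label{lem:box}
Let $0\le l_a\le h_a$ and $h_a>0$ for all $a$, and suppose that $h^{z^+}\ge l^{z^-}$ for all $z\in Z$. Then there are $\gamma\in\R$ and $\beta\in\R^n_{\ge0}$ such that $l_a\le e^{\gamma+\beta\cdot o(a)}\le h_a$ for all $a$.
\end{lemma}

\begin{proof}
Since $Z$ is finite, we may replace each zero $l_a$ by a small positive number without affecting the hypothesis. If the conclusion fails, the compact box $\prod_a[\log l_a,\log h_a]$ is disjoint from the closed convex cone
\[
\{(\gamma+\beta\cdot o(a))_a:\gamma\in\R,\ \beta\ge0\}.
\]
Hence some $z\in\R^A$ has a non-negative inner product with every point of the cone and a negative one with every point of the box. The first property says that $z\in K$. The second says that
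\[
\sum_a\big(z_a^+\log h_a-z_a^-\log l_a\big)<0 .
\]
But this expression is linear in $z$ on each orthant and non-negative on $Z$. It is therefore non-negative on $K$, a contradiction.
\end{proof}

The second lemma bounds factorial moments. We write $\|\cdot\|_{L^d}$ for the $L^d$ norm of a random variable.

\begin{lemma}\label{lem:moment}
Let $Y$ be a random vector in $\Z^A_{\ge0}$ with mean $\lambda$. Suppose that a number $\xi\ge d$ satisfies $\|Y_a-\lambda_a\|_{L^d}^2\le\xi(\lambda_a+\xi)$ for all $a$. Let $c=2^d+2d+1$. Then, whenever $1\le\sum_a\alpha_a\le d$,
\[
\prod_a\big((\lambda_a-c\xi)^+\big)^{\alpha_a}\ \le\ \E\,(Y)_\alpha\ \le\ \prod_a(\lambda_a+c\xi)^{\alpha_a}.
\]
\end{lemma}

\begin{proof}
Write $(Y)_\alpha=\prod_{i=1}^j(Y_{a_i}-s_i)$, with $j\le d$ and $0\le s_i<d$. Put
\[
x_i=\lambda_{a_i}-s_i,\quad D_i=Y_{a_i}-\lambda_{a_i},\quad \Lambda_i=\lambda_{a_i}+\xi,\quad \rho=\frac{\xi}{\min_i\Lambda_i}\le1 .
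\]
Then $|x_i|\le\Lambda_i$, $\ |\Lambda_i-x_i|\le2\rho\Lambda_i$, and $\|D_i\|_{L^d}\le\sqrt\rho\,\Lambda_i$.

Expand $\prod_i(x_i+D_i)$. Terms containing exactly one $D_i$ have mean zero. By H\"older's inequality, each term containing at least two has mean at most $\rho\prod_i\Lambda_i$ in absolute value. By telescoping, $|\prod_ix_i-\prod_i\Lambda_i|\le2d\rho\prod_i\Lambda_i$. Thus
\[
\Big|\E\,(Y)_\alpha-\prod_i\Lambda_i\Big|\le(c-1)\rho\prod_i\Lambda_i .
\]
Absorb the factor $1\pm(c-1)\rho$ into the smallest $\Lambda_i$, which becomes $\Lambda_i\pm(c-1)\xi$. Both bounds follow, using $(Y)_\alpha\ge0$ for the lower one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:definetti}]
Draw $(X_1,\dots,X_k)$ from $Q$, and reveal each coordinate independently with probability $\frac12$. Let $\cG$ be generated by the set of revealed coordinates and their values. Let $R_a$ and $Y_a$ count the revealed and the hidden coordinates equal to $a$. Put $\lambda=\E[Y\mid\cG]$, and let $H=\sum_aY_a=\sum_a\lambda_a$ be the number of hidden coordinates.

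\emph{Step 1: monotonicity orders the conditional moments.} We claim that
\begin{equation}\label{eq:order}
\E[(Y)_{z^+}\mid\cG]\ge\E[(Y)_{z^-}\mid\cG]\qquad\text{for all }z\in Z.
\end{equation}
Fix sequences of actions $\mathbf a^+$ and $\mathbf a^-$ in which each $a$ appears $z_a^+$ and $z_a^-$ times, respectively. They have the same length. The quantity $(Y)_{z^\pm}$ counts the ordered tuples of distinct hidden coordinates on which $X$ reads $\mathbf a^\pm$. Fix the revealed set and a tuple of hidden coordinates. Replacing $\mathbf a^-$ by $\mathbf a^+$ on this tuple is injective and leaves the revealed values unchanged. Since $z\in K$, it weakly raises the total outcome, and hence the $Q$-probability. Summing gives \eqref{eq:order}.

\emph{Step 2: the hidden counts are concentrated.} Let $S_a=|Y_a-R_a|/\sqrt{1+R_a}$. Given $Y_a+R_a=N$, the count $R_a$ is binomial with parameters $N$ and $\frac12$. Under this conditional law, $\E(Y_a-R_a)^{2d}\le(2dN)^d$ by Khintchine's inequality, and
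\[
\E\frac1{(1+R_a)^{d}}\le\E\frac{d!}{(R_a+1)\cdots(R_a+d)}\le\frac{d!\,2^d}{(N+1)\cdots(N+d)} .
\]
By the Cauchy--Schwarz inequality, $\E S_a^d\le c_d$ for a constant $c_d$ depending only on $d$. Define
\[
\sigma=\max_a\E[S_a^d\mid\cG]^{1/d},\qquad \xi=8\sigma^2+d .
\]
Then $\E\sigma^d\le mc_d$, so $\E\xi\le8(mc_d)^{2/d}+d$. This bound does not depend on $k$ or $Q$.

Now condition on $\cG$. We have $\|Y_a-R_a\|_{L^d}\le\sigma\sqrt{1+R_a}$, and therefore
\[
|\lambda_a-R_a|\le\sigma\sqrt{1+R_a}\le\tfrac12\sigma^2+\tfrac12(1+R_a).
\]
It follows that $1+R_a\le2\lambda_a+\sigma^2+2$, and that
\[
\|Y_a-\lambda_a\|_{L^d}^2\le4\sigma^2(1+R_a)\le4\sigma^2(2\lambda_a+\sigma^2+2)\le\xi(\lambda_a+\xi).
\]
So Lemma~\ref{lem:moment} applies conditionally on $\cG$.

\emph{Step 3: averaging.} By \eqref{eq:order} and Lemma~\ref{lem:moment}, the bounds $l_a=(\lambda_a-c\xi)^+$ and $h_a=\lambda_a+c\xi$ satisfy the hypothesis of Lemma~\ref{lem:box}. For each of the finitely many realizations of $\cG$, we obtain $\beta\ge0$ and a vector $y$ proportional to $\mnl^\beta(M)$ with $\|y-\lambda\|_1\le mc\xi$. In particular $|\sum_ay_a-H|\le mc\xi$, so
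\[
\big\|\lambda-H\cdot\mnl^\beta(M)\big\|_1\le2mc\xi .
\]
We have $\E\lambda=\frac k2Q_M$ and $\E H=\frac k2$. Let $\mu$ be the law of $\beta$ under the probability measure with density $2H/k$. Taking expectations gives
\[
\|Q_M-\rcl^\mu(M)\|\le\frac{2mc\,\E\xi}{k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:finite}]
Apply Proposition~\ref{prop:definetti} to $M=M_1\otimes\dots\otimes M_r$ and a monotone $Q$ within $\delta$ of $\Phi(P_k)$. Taking marginals does not increase total variation, and the marginal of $\rcl^\mu(M)$ on $M_i$ is $\rcl^\mu(M_i)$. The triangle inequality gives the bound.
\end{proof}

\subsection{From Finitely Many Menus to All Menus}\label{sec:all}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $\eta=\eps+\delta$. There are countably many rational menus. Applying Theorem~\ref{thm:finite} to the first $j$ of them, with $k$ large, we obtain measures $\mu_j$ such that
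\begin{equation}\label{eq:seq}
\limsup_j\|\Phi(M)-\rcl^{\mu_j}(M)\|\le\eta\qquad\text{for every rational }M.
\end{equation}
Passing to a subsequence, we find a measure $\nu$ on $\R^n_{\ge0}$ of mass at most one such that $\int f\dd\mu_j\to\int f\dd\nu$ for every continuous $f$ vanishing at infinity. Let $\mu$ be $\nu$ with the missing mass placed at the origin.

Fix any menu $M=(A,o)$, a set $E\subseteq A$, and an integer $s\ge2$. Let $N_0$ be a menu with a set $D$ of $s$ actions, all with outcome $0$. Some $b^*\in D$ has marginal probability at most $1/s$ under $\Phi(M\otimes N_0)$. Put $F=E\times(D\setminus\{b^*\})$. By $\eps$-IID,
\begin{equation}\label{eq:tie}
\Phi(E\mid M)\le\Phi(F\mid M\otimes N_0)+\eps+1/s .
\end{equation}

For $t=1,\frac12,\frac13,\dots$, let $N_t$ be $N_0$ with the outcome of $b^*$ raised to $t\one$. Let $M_t=(A,o_t)$ be rational menus with $o_t\to o$ as $t\to0$. The function
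\[
f_t(\beta)=\mnl^\beta(F\mid M_t\otimes N_t)=\mnl^\beta(E\mid M_t)\cdot\frac{s-1}{s-1+e^{t\beta\cdot\one}}
\]
is continuous and vanishes at infinity on $\R^n_{\ge0}$. Hence, by \eqref{eq:seq},
\[
\Phi(F\mid M_t\otimes N_t)\le\eta+\int f_t\dd\nu\le\eta+\rcl^\mu(E\mid M_t).
\]
Let $t\to0$. Since $\Phi$ is $\kappa$-continuous and $\rcl^\mu$ is continuous,
\[
\Phi(F\mid M\otimes N_0)\le\eta+\kappa+\rcl^\mu(E\mid M).
\]
Combining this with \eqref{eq:tie} and letting $s\to\infty$ gives
\[
\Phi(E\mid M)-\rcl^\mu(E\mid M)\le\eta+\eps+\kappa .
\]
As $M$ and $E$ were arbitrary, $\dist(\Phi,\rcl^\mu)\le\eta+\eps+\kappa=2\eps+\delta+\kappa$.
\end{proof}

\subsection{Tightness}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:main}]
Call $\one\cdot o(a)$ the \emph{score} of $a$. Let $L^t=\mnl^{t\one}$, so that $L^0$ is uniform choice, and let $L^\infty$ choose uniformly among the actions of highest score. All of these rules are decomposable.

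For a menu $M$ with $m\ge2$ actions, let $g(M)\ge0$ be the gap between the two highest scores, counted with multiplicity. Set $w(M)=\min\{1,(m\,g(M)-1)^+\}$ if $m$ is prime, and $w(M)=0$ for all other menus. Define
\begin{gather*}
\Theta_1(M)=L^{m^2}(M),\qquad \Theta_2(M)=w(M)\,\Theta_1(M)+(1-w(M))\,L^0(M),\\
\Phi=(1-2\eps-\delta-\kappa)L^0+\delta L^{-1}+\kappa L^\infty+\eps\Theta_1+\eps\Theta_2 .
\end{gather*}
Every component except $L^{-1}$ is monotone, and every component except $L^\infty$ is continuous. So $\Phi$ is $\delta$-monotone and $\kappa$-continuous.

To check $\eps$-IID, let $M$ be a factor of $P$, with $m=|M|$. If $m=1$, or if $|P|=m$ so that $P$ is a relabeled translate of $M$, then $\Phi(P)_M=\Phi(M)$. Otherwise $|P|$ is composite, so $w(P)=0$ and
\[
\|\Phi(P)_M-\Phi(M)\|\le\eps\,\big\|L^{|P|^2}(M)-L^{m^2}(M)\big\|+\eps\,\big\|L^0(M)-\Theta_2(M)\big\|.
\]
If $w(M)=0$, the second norm vanishes and the first is at most $1$. If $w(M)>0$, then $g(M)>1/m$. For $t\ge m^2$, the rule $L^t$ then misses the top action with probability at most $(m-1)e^{-m}\le1/m$, so the first norm is at most $1/m$. The second is at most $1-1/m$, since every distribution is that close to the uniform one. In both cases the total is at most $\eps$.

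Finally, for a large prime $m$, let $M_m$ have one action with outcome $(2/m)e_1$, one with outcome $-me_1$, and $m-2$ with outcome $0$. Then $w(M_m)=1$. Let $E$ consist of the two actions with non-zero outcomes. Each of $L^{-1},L^\infty,\Theta_1,\Theta_2$ chooses from $E$ with probability tending to one, so
\[
\Phi(E\mid M_m)\to2\eps+\delta+\kappa .
\]
For each $\beta\ge0$, on the other hand, $\mnl^\beta(E\mid M_m)\le(e^{2\beta_1/m}+1)/(m-2)\to0$. By dominated convergence, $\rcl^\mu(E\mid M_m)\to0$ for every $\mu$.
\end{proof}

\section{Conclusion}

The separability foundation of random coefficients logit survives errors in all three axioms, with an explicit and optimal loss. It has a counterpart on finite domains, and without continuity it extends to lexicographic rules.

We leave two questions open. For label-dependent rules that satisfy Axiom~\ref{ax:iid} only for immediate factors, our results place the best coefficient of $\eps$ between $2$ and $3$ but do not determine it. We have also proved Theorem~\ref{thm:lex} only under the exact axioms, and do not know whether it has an approximate version for $n\ge2$.

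\appendix

\section{Proof of Corollary~\ref{cor:two}}\label{app:two}

Take $M_i$ and $P_k$ as in Theorem~\ref{thm:finite}, and let $Q$ be a monotone distribution within $\delta$ of $\Phi(P_k\otimes M_i)$. Swapping the choices in two copies of $M_i$ preserves the total outcome. So $Q$ has the same marginal on the outer copy of $M_i$ as on any copy inside $P_k$. Applying the axiom to each of the two immediate factors, we find that this common marginal is within $\eps+\delta$ of both $\Phi(M_i)$ and $\Phi(P_k)_{M_i}$.

Theorem~\ref{thm:finite} therefore applies with $2\eps+2\delta$ in place of $\eps$, and \eqref{eq:seq} holds with $\eta=2\eps+3\delta$. The rest of \S\ref{sec:all} uses the axiom only for an immediate factor, and gives the bound $\eta+\eps+\kappa$.\qed

\section{Proof of the Lower Bound in Theorem~\ref{thm:finite}}\label{app:lower}

Let $r=1$ and $M_1=B_{e_1}\otimes B_{e_1}$, so that $P_k$ consists of $2k$ binary choices. Let $T$ count the choices of $b_1$. Take $\Phi(P_k)$ to be uniform on $\{T\ge k\}$, which is monotone, and let $\Phi(M_1)$ be its marginal.

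By the central limit theorem and uniform integrability, $\operatorname{Var}T\sim\frac k2(1-\frac2\pi)$, and the probability $q$ of $b_1$ in a given coordinate tends to $\frac12$. Let $\Gamma$ be the covariance of the indicators of $b_1$ in two distinct coordinates. Since
\[
\operatorname{Var}T=2kq(1-q)+2k(2k-1)\Gamma,
\]
we get $\Gamma\sim-1/(4\pi k)$.

Under $\rcl^\mu(M_1)$, the two indicators are i.i.d.\ given $\beta$, so their covariance is non-negative. The covariance of two indicators changes by at most three times the total variation distance. Hence $\inf_\mu\|\Phi(M_1)-\rcl^\mu(M_1)\|\ge(1-o(1))/(12\pi k)$.\qed

\section{Proofs of Theorem~\ref{thm:lex} and Corollary~\ref{cor:ray}}\label{app:lex}

We represent $\Phi$ by a random additive utility that may take infinite values. We then show that measurability makes this utility lexicographic.

\subsection{Extended Utilities}

An \emph{extended utility} is a function $u\colon\R^n\to[-\infty,\infty]$ such that $u(-x)=-u(x)$, and $u(x+y)=u(x)+u(y)$ whenever the right side is not of the form $\infty-\infty$. It follows that $u(0)=0$ and $u(qx)=qu(x)$ for rational $q\ne0$. Define
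\[
\mnl^u(a\mid A,o)=\Big(\sum_{b\in A}\exp u\big(o(b)-o(a)\big)\Big)^{-1}.
\]
For $\theta=(v_1,\dots,v_n,\beta)$, let $u_\theta(x)$ be $\pm\infty$ according to the sign of the first non-zero $v_j\cdot x$, and let it be $\beta\cdot x$ if there is none. Then $\mnl^{u_\theta}=\mathrm{LL}^\theta$, and $\theta$ is monotone exactly when $u_\theta(e_i)\ge0$ for all $i$.

A \emph{random extended utility} is a family of random variables $(u(x))_{x\in\R^n}$, every realization of which is an extended utility.

\begin{proposition}\label{prop:ext}
Let $\Phi$ satisfy monotonicity and IID. Then there is a random extended utility $u$ such that $\mnl^u$ is a decomposable rule and $\Phi(M)=\E\,\mnl^u(M)$ for all $M$. Moreover, for each fixed pair $x\le y$, we have $u(x)\le u(y)$ almost surely.
\end{proposition}

\begin{proof}
Let $\Omega$ be the closure of the set of additive functions $\R^n\to\R$ in the compact product space $[-\infty,\infty]^{\R^n}$. Its elements are extended utilities. The map $u\mapsto\mnl^u(a\mid M)$ is continuous, so $\mnl^u$ is a decomposable rule for every $u\in\Omega$.

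Let $M=(A,o)$ be the product of an arbitrary finite list of menus. Choose a $\Q$-linear map $J\colon\R^n\to\Q^s$ that is injective on the rational span of $o(A)$. Replace each outcome $x$ of $M$ by $(Jx,-Jx)\in\Q^{2s}$. In a power of the new menu, two actions have comparable outcomes only if their original outcomes are equal. So $\Phi(M^{\otimes k})$ is monotone for the new outcomes, and by IID its marginal is $\Phi(M)$. By Proposition~\ref{prop:definetti}, $\Phi(M)$ is a limit of finite mixtures of $\mnl^u(M)$, where $u(x)=\beta\cdot(Jx,-Jx)$ is additive. Taking marginals, the same mixtures approximate $\Phi$ on every menu in the list. The Radon probability measures on $\Omega$ form a weak$^*$ compact set, so one of them represents $\Phi$ exactly on all menus.

Now fix $x\ge0$ and let $p=\mnl^u(b_1\mid B_x)=1/(1+e^{-u(x)})$. Monotonicity on $B_x^{\otimes(i+j+1)}$ gives $\E[p^i(1-p)^j(2p-1)]\ge0$ for all $i,j\ge0$. By Bernstein approximation, $\E[f(p)(2p-1)]\ge0$ for every continuous $f\ge0$ on $[0,1]$. Taking $f(p)=(\frac12-p)^+$ shows that $u(x)\ge0$ almost surely. For $x\le y$, we conclude that almost surely either $u(x)=-\infty$ or $u(y)=u(x)+u(y-x)\ge u(x)$.
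\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ray}]
Necessity follows from the continuity of $\rcl^\mu$. For sufficiency, take $u$ from Proposition~\ref{prop:ext}. Since $u(\one/j)=u(\one)/j$ and $u(\one)\ge0$ almost surely,
\[
\lim_j\Phi(b_1\mid B_{\one/j})=\tfrac12+\tfrac12\,\bP[u(\one)=\infty].
\]
So $u(\one)$ is almost surely finite, and $\beta=(u(e_1),\dots,u(e_n))$ lies in $\R^n_{\ge0}$ almost surely. Then $u(q)=\beta\cdot q$ on $\Q^n$. Approximating a fixed $x$ from above and below by rational vectors gives $u(x)=\beta\cdot x$ almost surely. Thus $\Phi=\rcl^\mu$, where $\mu$ is the law of $\beta$.
\end{proof}

\subsection{Measurability Implies a Lexicographic Form}

Call a random extended utility \emph{regular} if $\E f(u(x_1),\dots,u(x_j))$ is a Borel function of $(x_1,\dots,x_j)$ for every $j$ and every continuous $f$ on $[-\infty,\infty]^j$. By the monotone class theorem, the function
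\begin{equation}\label{eq:borel}
z\mapsto\E f\big(z,u(\psi_1(z)),u(\psi_2(z)),\dots\big)
\end{equation}
is then Borel for every bounded Borel $f$ and all Borel maps $\psi_1,\psi_2,\dots$ from a Euclidean space to $\R^n$. In particular, regularity is preserved by conditioning on an event of positive probability that is determined by countably many values of $u$. It is also preserved by restriction to a subspace.

The next lemma is a random analogue of the classical fact that measurable additive functions are linear.

\begin{lemma}\label{lem:linear}
Let $u$ be regular, and suppose that $\beta=(u(e_1),\dots,u(e_n))$ is almost surely finite. Then, for each $x$, $u(x)=\beta\cdot x$ almost surely.
\end{lemma}

\begin{proof}
The function $\tilde u(x)=u(x)-\beta\cdot x$ is an extended utility that vanishes on $\Q^n$, so it is invariant under rational translations. Let $I_x$ be the indicator of $\tilde u(x)>0$. The functions $\E I_x$ and $\E I_xI_y$ are Borel by \eqref{eq:borel}, and they are invariant under rational translations of $x$ and $y$. They are therefore Lebesgue almost everywhere equal to constants, say $c_1$ and $c_2$.

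Additivity gives $I_xI_y\le I_{x+y}\le\max\{I_x,I_y\}$, and oddness gives $I_y+I_{-y}\le1$. Hence
\[
I_{x+y}+I_xI_y\le I_{x+y}I_x+I_{x+y}I_y,\qquad I_xI_y+I_xI_{-y}\le I_x .
\]
Invertible linear maps preserve null sets. So for almost every $(x,y)$, taking expectations yields $c_1+c_2\le2c_2$ and $2c_2\le c_1$. Thus $c_1=0$.

Applying this to $x$ and $-x$, we see that the set $\{x:\tilde u(x)=0\text{ almost surely}\}$ has a null complement. This set is a subgroup of $\R^n$, and so it is all of $\R^n$.
\end{proof}

\begin{lemma}\label{lem:lex}
If $u$ is regular, there is a random $\theta$ such that, for each $x$, $u(x)=u_\theta(x)$ almost surely.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We may construct $\theta$ separately on each cell of a countable partition, provided the cells are determined by countably many values of $u$. On the event that all $u(e_i)$ are finite, Lemma~\ref{lem:linear} applies. So assume that some $u(e_i)$ is infinite.

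The relation defined by $u(x-y)\ge0$ is complete and transitive. By partitioning, we may assume that a fixed $e\in\{\pm e_1,\dots,\pm e_n\}$ satisfies $u(e\pm e_i)\ge0$ for all $i$ and both signs. Then $u(e)=\infty$. Define
\[
\phi(x)=\sup\{t\in\Q:u(x-te)\ge0\}\in[-\infty,\infty].
\]
Since $u(te)=\infty$ for every rational $t>0$, we have, for rational $t$,
\begin{equation}\label{eq:cut}
u(x-te)=\infty\ \text{ if }t<\phi(x),\qquad u(x-te)=-\infty\ \text{ if }t>\phi(x).
\end{equation}
It follows from \eqref{eq:cut} that $\phi$ is odd, that $\phi(x+y)\ge\phi(x)+\phi(y)$ if neither term is $-\infty$, and that $\phi(x+y)\le\phi(x)+\phi(y)$ if neither term is $+\infty$. So $\phi$ is an extended utility. It is regular by \eqref{eq:borel}, and the choice of $e$ gives $|\phi(e_i)|\le1$ and $\phi(e)=1$.

By Lemma~\ref{lem:linear}, for each $x$ we have $\phi(x)=v\cdot x$ almost surely, where $v=(\phi(e_i))_i\ne0$. Taking $t=0$ in \eqref{eq:cut}, we conclude that almost surely either $v\cdot x=0$, or $u(x)$ is infinite and has the sign of $v\cdot x$.

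It remains to handle the random hyperplane $v^\perp$. For a countable $S\subset\R^n$, let $W_S$ be the linear span of $S\cap v^\perp$. Choose $S$ to maximize $\E\dim W_S$; the union of a maximizing sequence attains the maximum. Adding a point to $S$ cannot raise this expectation, so
\[
\bP[x\in v^\perp\setminus W_S]=0\qquad\text{for each }x.
\]
The random subspace $W_S$ takes countably many values, each of dimension less than $n$. It is determined by $v$, and hence by countably many values of $u$.

Condition on $W_S=W$ and apply the induction hypothesis to the restriction of $u$ to $W$. This gives a random list of vectors in $W$ that represents $u$ on $W$. Put $v$ at the front of this list, and pad the list with zero vectors before its last entry. For a fixed $x$, almost surely either $v\cdot x\ne0$ or $x\in W\subseteq v^\perp$. In both cases the resulting $\theta$ satisfies $u(x)=u_\theta(x)$ almost surely.
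\end{proof}

\subsection{Final Steps}

\begin{proof}[Proof of Theorem~\ref{thm:lex}]
(i)$\Rightarrow$(ii). Take $u$ from Proposition~\ref{prop:ext} and let $p_x=1/(1+e^{-u(x)})$. For any $x_1,\dots,x_j$, possibly with repetitions,
\[
\E[p_{x_1}\cdots p_{x_j}]=\Phi\big((b_1,\dots,b_1)\mid B_{x_1}\otimes\dots\otimes B_{x_j}\big).
\]
The right side is Borel in $(x_1,\dots,x_j)$, so $u$ is regular by polynomial approximation. Take $\theta$ from Lemma~\ref{lem:lex}. Each menu involves only finitely many values of $u$, so $\Phi(M)=\E\,\mathrm{LL}^\theta(M)$. Since $u_\theta(e_i)=u(e_i)\ge0$ almost surely, $\theta$ is almost surely monotone.

(ii)$\Rightarrow$(iii). Let $\beta^j=\beta+j^nv_1+j^{n-1}v_2+\dots+jv_n$. Then $\beta^j\cdot x\to u_\theta(x)$ for every $x$, and so $\mnl^{\beta^j}\to\mathrm{LL}^\theta$ pointwise. If $\theta$ is monotone, then $\beta^j\ge0$ for large $j$. Let $\mu_j$ be the law under $\pi$ of the componentwise positive part of $\beta^j$. By dominated convergence, $\rcl^{\mu_j}\to\Phi$ pointwise.

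(iii)$\Rightarrow$(i). Measurability, monotonicity, and IID are preserved by pointwise limits of sequences.

Finally, let $n=1$ and assume only monotonicity and IID. Take $u$ from Proposition~\ref{prop:ext}, so that $u(1)\in[0,\infty]$ almost surely. Approximating a fixed $x\ne0$ from above and below by rationals of the same sign gives $u(x)=u(1)\,x$ almost surely. So $\Phi$ is a mixture of logit rules and the rule that chooses uniformly among the highest outcomes, which gives (ii).
\end{proof}

\end{document}
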